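# Nine compatible Poisson brackets and the optimal multi-Hamiltonian structure of the Braden–Hone hierarchy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fehér proved that the Braden–Hone (hyperbolic spin Sutherland) hierarchy is bi-Hamiltonian. We show that his two brackets lie in an explicit nine-dimensional space of pairwise compatible Poisson brackets. A three-dimensional subspace makes the hierarchy tri-Hamiltonian. The construction works for every simple Euclidean Jordan algebra, including the exceptional one. For Hermitian matrices of every size $n\ge2$ we prove that three is optimal: Fehér's pair does not extend to four compatible brackets satisfying the Lenard relations, whichever third bracket is chosen.

## 1. Introduction

### 1.1. Known results

Let $q=\operatorname{diag}(q_1,\dots,q_n)$ range over the chamber $\mathcal A^o=\{q_1>\dots>q_n\}$, and let $L$ be a Hermitian $n\times n$ matrix. Put $\langle A,B\rangle=\operatorname{Re}\operatorname{tr}AB$. Define $(\mathcal RA)_{ij}=\coth(q_i-q_j)A_{ij}$ for $i\ne j$, and $(\mathcal RA)_{ii}=0$. For Hermitian $v$, which may depend on $(q,L)$, let $\mathcal V_v$ be the vector field
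$$\dot q_j=v_{jj},\qquad \dot L=[\mathcal Rv,L].\tag{1.1}$$
The Braden–Hone hierarchy [BH] consists of the fields $\mathcal V_{L^m}$. They act on the ring $\mathscr A_n$ of smooth functions of $(q,L)$ invariant under conjugation of $L$ by diagonal unitary matrices.

This ring carries two Poisson brackets, which come from [FP] and [Li] respectively:
$$\begin{aligned}
\{F,H\}_1&=\langle\nabla_qF,\nabla_LH\rangle-\langle\nabla_qH,\nabla_LF\rangle+\langle L,[\mathcal R\nabla_LF,\nabla_LH]+[\nabla_LF,\mathcal R\nabla_LH]\rangle,\\
\{F,H\}_2&=\langle\nabla_qF,L\nabla_LH\rangle-\langle\nabla_qH,L\nabla_LF\rangle-2\langle\mathcal R(L\nabla_LF),L\nabla_LH\rangle .
\end{aligned}$$
With $H_m=\frac1m\operatorname{tr}L^m$ one has $\mathcal V_{L^m}=\{\cdot,H_{m+1}\}_1=\{\cdot,H_m\}_2$. The main theorem of Fehér [F1] says that the first bracket is the Lie derivative of the second along $\dot L=1$, and is itself invariant under this field. In particular, the two brackets are compatible.

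Fehér later obtained trigonometric, holomorphic and two-spin versions [F2, F3, F4], each with two brackets. In [F4] he notes that his construction is specific to general linear groups.

For non-dynamical $r$-matrices a third, cubic bracket is classical [LP, OR]. Fehér and Juhász [FJ] recall that it arises from the linear bracket by $L\mapsto L^{-1}$, and remark that the same substitution can be made on $T^*GL(n,\mathbb R)$. Nine-dimensional compatible families are known on projective spaces [OW, HP], and elliptic Poisson structures in matrix variables were constructed in [OS]. To my knowledge, the three theorems below are new.

### 1.2. New results

Let $V$ be a finite-dimensional real Jordan algebra with unit $e$. Assume it has a nondegenerate symmetric bilinear form satisfying $\langle ab,c\rangle=\langle a,bc\rangle$. Put
$$T_ab=ab,\qquad U_a=2T_a^2-T_{a^2},\qquad D_{a,b}=[T_a,T_b].$$
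The $D_{a,b}$ span a Lie algebra $\mathfrak k$ of skew-symmetric derivations of $V$.

Let $\mathcal P$ be the space of real polynomials $f=f_0+f_1t+f_2t^2$. With the bracket $[f,g]=fg'-f'g$ it is $\mathfrak{sl}_2(\mathbb R)$. For $x\in V$, define the self-adjoint operator
$$f_x=f_0+f_1T_x+f_2U_x .$$
For Hermitian matrices with the Jordan product $\frac12(ab+ba)$, this is the map $v\mapsto f_0v+\frac12f_1(xv+vx)+f_2\,xvx$.

**Theorem 1 (nine compatible brackets).** *For $p,f\in\mathcal P$ and $\mathfrak k$-invariant smooth functions of $(x,y)$ on a nonempty open subset of $V\times V$, put*
$$\{F,H\}_{p\otimes f}=\langle p_x\nabla_xF,\,f_y\nabla_yH\rangle-\langle p_x\nabla_xH,\,f_y\nabla_yF\rangle .\tag{1.2}$$
*These brackets span a nine-dimensional space, and every element of this space is a Poisson bracket.*

Now let $V$ be simple and Euclidean of rank $n$, with $\langle a,b\rangle=\operatorname{tr}(ab)$. Thus $V$ is an algebra of Hermitian matrices over $\mathbb R$, $\mathbb C$ or $\mathbb H$, a spin factor, or the exceptional algebra $\mathrm{Herm}_3(\mathbb O)$; see [FK].

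Fix a Jordan frame $e_1,\dots,e_n$, and write the Peirce decomposition of $v$ as $\sum v_ie_i+\sum_{i<j}v_{(ij)}$. Let $K$ be the identity component of $\operatorname{Aut}V$, whose Lie algebra is $\mathfrak k$. Let $M\subset K$ be the subgroup fixing every $e_i$. We generalize (1.1) by
$$\mathcal V_v:\qquad \dot q_j=v_j,\qquad \dot L=R_q(v)L,\qquad R_q(v)=4\sum_{i<j}\coth(q_i-q_j)\,D_{e_i,v_{(ij)}} .\tag{1.3}$$

**Theorem 2 (tri-Hamiltonian structure).** *The substitution $x=\sum e^{2q_i}e_i$, $y=L$ transfers the nine brackets to $C^\infty(\mathcal A^o\times V)^M$. Those with $p=2t$ are*
$$\{F,H\}^f=\mathcal V_{f_L\nabla_LH}F-\mathcal V_{f_L\nabla_LF}H,\qquad f\in\mathcal P.\tag{1.4}$$
*Write $\{\,,\}_1,\{\,,\}_2,\{\,,\}_3$ for the cases $f=1,t,t^2$.*

*(a) The $H_m$ commute in each of these brackets, and for all $m\geq1$*
$$\{\cdot,H_m\}^f=\mathcal V_{f(L)L^{m-1}}.$$
*In particular, $\{\cdot,H_m\}_3=\{\cdot,H_{m+1}\}_2=\{\cdot,H_{m+2}\}_1$.*

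*(b) For $g\in\mathcal P$, the Lie derivative of $\{\,,\}^f$ along $\dot q=0$, $\dot L=g(L)$ is $\{\,,\}^{[g,f]}$.*

*(c) For $V=\mathrm{Herm}_n(\mathbb C)$, the field (1.3) is (1.1), and the first two brackets are Fehér's. The third is*
$$\begin{aligned}\{F,H\}_3={}&\langle\nabla_qF,L(\nabla_LH)L\rangle-\langle\nabla_qH,L(\nabla_LF)L\rangle\\&+\big\langle L,\,[\mathcal R(L(\nabla_LF)L),\nabla_LH]+[\nabla_LF,\mathcal R(L(\nabla_LH)L)]\big\rangle .\end{aligned}$$

The main theorem of [F1] is the case $V=\mathrm{Herm}_n(\mathbb C)$, $\deg f\le1$, $g=1$.

For a real polynomial $\varphi$ of any degree, say that a Poisson bracket on $\mathscr A_n$ has **type $\varphi$** if
$$\{\cdot,H_m\}=\mathcal V_{\varphi(L)L^{m-1}}\quad\text{for all }m\ge1 .$$
The $k$-th member of a Lenard chain beginning with $\{\,,\}_1$ has type $t^{k-1}$.

**Theorem 3 (optimality).** *Let $n\ge2$. Suppose that two Poisson brackets on $\mathscr A_n$, of types $\varphi$ and $\psi$, are compatible with each other and with $\{\,,\}_1$ and $\{\,,\}_2$. Then $1,t,\varphi,\psi$ are linearly dependent.*

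*Consequently, the maximal length of a Lenard chain of pairwise compatible Poisson brackets beginning with Fehér's pair is exactly three.*

The brackets in Theorem 3 are arbitrary: they need not be polynomial, homogeneous or of $r$-matrix form. By contrast, the spinless rational Calogero–Moser system has a recursion operator [BFMOP], and hence an infinite chain. I prove Theorem 3 only for complex Hermitian matrices, and I do not claim that the number nine in Theorem 1 is maximal.

## 2. Proof of Theorem 1

We show that all Schouten brackets of the relevant bivectors vanish on invariant functions. This mechanism is familiar from quasi-Poisson geometry [AKM].

### 2.1. Jordan identities

Commutativity of the product and associativity of the form give
$$\sum_{\mathrm{cyc}(u,v,w)}\langle D_{u,v}x,w\rangle=0,\qquad \langle D_{a,b}c,d\rangle=\langle D_{c,d}a,b\rangle .\tag{2.1}$$

Put $x\square u=T_{xu}+D_{x,u}$. Then $(x\square u)z$ is symmetric in $x$ and $z$, and $(x\square u)x=U_xu$. We use two standard Jordan identities [Mc]:
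$$(x\square u)U_xv=(x\square v)U_xu,\qquad 2(x\square b)(ax)=a\,U_xb+U_x(ab).\tag{2.2}$$

For $f\in\mathcal P$ and $a\in V$, let $f^a$ be the vector field $x\mapsto f_xa$ on $V$. We also regard $D\in\mathfrak k$ as the vector field $x\mapsto Dx$. Let
$$(f,g)=f_1g_1-2f_0g_2-2f_2g_0$$
be the invariant form on $\mathcal P$. With the convention $[A,B]=dB(A)-dA(B)$ for vector fields, we have
$$[f^a,g^b]=[f,g]^{ab}-(f,g)D_{a,b},\qquad [D,f^a]=-f^{Da}.\tag{2.3}$$
These are the Tits–Koecher relations [T, K]. They can be checked on the monomials $1,t,t^2$, using (2.2) and the fact that the differential of $x\mapsto U_xb$ is $2\,x\square b$.

In particular, $\mathcal P$ acts on multivector fields by Lie derivatives along the fields $g^e$. This action satisfies $[g^e,f^a]=[g,f]^a$ and $[g^e,D]=0$.

All identities below are polynomial, so we may complexify and choose an orthonormal basis $\varepsilon_i$ of $V$. Abbreviate $f^i=f^{\varepsilon_i}$ and $D_{ij}=D_{\varepsilon_i,\varepsilon_j}$. We identify covectors with elements of $V$, and evaluate wedge products as determinants.

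**Lemma 4.** *For $f,g\in\mathcal P$ and $w\in V$,*
$$\sum_{i,j}\langle w,\varepsilon_i\varepsilon_j\rangle\,f^i\wedge g^j=\sum_jD_{w,\varepsilon_j}\wedge[f,g]^j,\tag{2.4}$$
$$\sum_{i,j}D_{ij}\wedge f^i\wedge g^j=(f,g)\,\Theta,\tag{2.5}$$
*where the trivector $\Theta$ is given at the point $x$ by*
$$\Theta(u,v,w)=-2\big\langle(D_{x,u}D_{x,v}-D_{x,v}D_{x,u})x,\,w\big\rangle .$$

*Proof.* Both sides of (2.4) are skew in $(f,g)$ and $\mathcal P$-equivariant. Since $\Lambda^2\mathcal P$ is irreducible, it suffices to take $f=1$, $g=t$. On covectors $(u,v)$, the left side is
$$\langle w,u(xv)-v(xu)\rangle=\langle D_{u,v}x,w\rangle.$$
The right side is $\langle D_{w,v}x,u\rangle-\langle D_{w,u}x,v\rangle$. The two agree by (2.1).

The left side of (2.5) is symmetric in $(f,g)$ and equivariant. Its value on $(u,v,w)$, for $f=g$, is
$$2\sum_{\mathrm{cyc}}\langle D_{f_xu,f_xv}\,x,w\rangle .$$
This vanishes for $f=1$, by (2.1). The kernel of the invariant form on $S^2\mathcal P$ is the irreducible five-dimensional module containing $1\cdot1$. Hence it remains to check $f=g=t$.

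Put $\kappa_u=D_{x,u}$. Since $\kappa_u$ is a derivation, we have the operator identity
$$[x\square u,x\square v]=D_{xu,xv}+T_{\kappa_u(xv)}-T_{\kappa_v(xu)}+[\kappa_u,\kappa_v].$$
This operator annihilates $x$, by the first identity in (2.2). Apply it to $x$ and pair with $w$. By (2.1),
$$\langle T_{\kappa_u(xv)}x,w\rangle=\langle D_{xv,xw}x,u\rangle,\qquad -\langle T_{\kappa_v(xu)}x,w\rangle=\langle D_{xw,xu}x,v\rangle .$$
Therefore $\sum_{\mathrm{cyc}}\langle D_{xu,xv}x,w\rangle=-\langle[\kappa_u,\kappa_v]x,w\rangle$, as required. ∎

### 2.2. The Jacobi identity

In this subsection, a subscript $(x)$ or $(y)$ indicates the factor of $V\times V$ on which a field acts. The bivector of (1.2) is
$$\Pi_{p\otimes f}=\sum_ip^i_{(x)}\wedge f^i_{(y)}.$$
It is $\mathfrak k$-invariant, by (2.3) and the skew-symmetry of the elements of $\mathfrak k$. So invariant functions are closed under the bracket.

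Write $\equiv$ for equality on differentials of invariant functions. Thus $D_{(x)}\equiv-D_{(y)}$. Fields on different factors commute, so the Schouten bracket is
$$[\Pi_{p\otimes f},\Pi_{r\otimes g}]=\sum_{i,j}[p^i,r^j]_{(x)}\wedge f^i_{(y)}\wedge g^j_{(y)}+\sum_{i,j}[f^i,g^j]_{(y)}\wedge p^i_{(x)}\wedge r^j_{(x)} .$$
Insert (2.3). By (2.4), the terms containing $[p,r]$ or $[f,g]$ add up to
$$\sum_{k,j}[p,r]^k_{(x)}\wedge (D_{kj})_{(y)}\wedge[f,g]^j_{(y)}+\sum_{k,j}[f,g]^j_{(y)}\wedge (D_{jk})_{(x)}\wedge[p,r]^k_{(x)}.$$
Reordering the second sum gives
$$\sum_{k,j}[p,r]^k_{(x)}\wedge\big((D_{kj})_{(x)}+(D_{kj})_{(y)}\big)\wedge[f,g]^j_{(y)}\equiv0 .$$

In the remaining terms, move $D_{ij}$ to the other factor and use (2.5). This yields
$$[\Pi_{p\otimes f},\Pi_{r\otimes g}]\equiv(p,r)(f,g)\big(\Theta_{(x)}+\Theta_{(y)}\big).$$

For invariant $F$, the second identity in (2.1) gives $D_{x,\nabla_xF}=-D_{y,\nabla_yF}$. Hence, for invariant $F$ and $G$, the operator
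$$N=[D_{x,\nabla_xF},D_{x,\nabla_xG}]=[D_{y,\nabla_yF},D_{y,\nabla_yG}]\in\mathfrak k$$
is the same for both factors. If $H$ is also invariant, then
$$(\Theta_{(x)}+\Theta_{(y)})(dF,dG,dH)=-2\big(\langle Nx,\nabla_xH\rangle+\langle Ny,\nabla_yH\rangle\big)=0 .$$
So every linear combination of the brackets (1.2) satisfies the Jacobi identity.

Finally, for $0\le k,l\le2$,
$$\big\{\tfrac12\langle x,x\rangle,\tfrac12\langle y,y\rangle\big\}_{t^k\otimes t^l}=\langle x^{k+1},y^{l+1}\rangle .$$
These nine polynomials are nonzero, because power maps are local diffeomorphisms at $e$. They have distinct bidegrees, so the nine brackets are linearly independent. ∎

## 3. Proof of Theorem 2

By the spectral theorem and polar decomposition [FK], the set $\Omega^{\mathrm{reg}}$ of elements with distinct positive eigenvalues is diffeomorphic to $K/M\times\mathcal A^o$. Restriction to $x=\sum x_ie_i$, with $x_i=e^{2q_i}$, therefore identifies $C^\infty(\Omega^{\mathrm{reg}}\times V)^K$ with $C^\infty(\mathcal A^o\times V)^M$.

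The Peirce multiplication rules give
$$2x\,v_{(ij)}=(x_i+x_j)v_{(ij)},\qquad 4D_{e_i,v_{(ij)}}x=(x_j-x_i)v_{(ij)} .$$
Since $\coth(q_i-q_j)=(x_i+x_j)/(x_i-x_j)$, it follows that
$$2xv+R_q(v)x=\sum_i2x_iv_ie_i .$$
Thus the tangent vectors $(2xv,0)$ and $\mathcal V_v$ differ by the action of $R_q(v)\in\mathfrak k$. For invariant $F$ we obtain
$$\langle 2T_x\nabla_xF,v\rangle=\mathcal V_vF.$$
This turns (1.2), with $p=2t$, into (1.4).

**(a)** We have $\nabla_xH_m=0$ and $\nabla_yH_m=y^{m-1}$. Power-associativity gives $f_y\,y^{m-1}=f(y)y^{m-1}$. Both assertions follow from (1.2).

**(b)** The field in question is $g^e_{(y)}$. By (2.3), the Lie derivative along it sends $\Pi_{p\otimes f}$ to $\Pi_{p\otimes[g,f]}$.

**(c)** For matrices, $4D_{a,b}=\operatorname{ad}[a,b]$. Hence $R_q(v)L=[\mathcal Rv,L]$, and
$$\mathcal V_vF=\langle\nabla_qF,v\rangle+\langle L,[\nabla_LF,\mathcal Rv]\rangle .$$
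This gives the stated formulas for $f=1$ and $f=t^2$.

For $f=t$, put $A=\nabla_LF$ and $B=\nabla_LH$. The matrix product $LA$ has Hermitian part $T_LA$ and anti-Hermitian part $\frac12[L,A]$. The operator $\mathcal R$ is skew and interchanges these two orthogonal subspaces. Therefore
$$-2\langle\mathcal R(LA),LB\rangle=\langle[L,A],\mathcal RT_LB\rangle-\langle[L,B],\mathcal RT_LA\rangle .$$
This identifies (1.4) with Fehér's second bracket. ∎

**Remark.** Taking $p=1$ and $x_i=q_i$ replaces $\coth(q_i-q_j)$ by $1/(q_i-q_j)$. Taking $p=1+t^2$ and $x_i=\tan q_i$ replaces it by $\cot(q_i-q_j)$. So the same family makes the rational and trigonometric hierarchies tri-Hamiltonian. The proof of Theorem 1 also applies verbatim to complex Jordan algebras and holomorphic functions.

## 4. Proof of Theorem 3

The obstruction is located where two eigenvalues of $L$ coincide. We reduce to a formal two-particle problem there, and then evaluate a single Jacobi identity.

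Suppose that $1,t,\varphi,\psi$ are linearly independent. The four brackets span a space $\mathscr B$ of Poisson brackets, each of which has a type.

The Wronskian of $\varphi''$ and $\psi''$ is nonzero at some real number. Translating $L$ by a scalar preserves Fehér's pencil and translates types, so we may assume that this number is $0$. After taking linear combinations, $\mathscr B$ then contains brackets of types
$$t^2+O(t^3)\qquad\text{and}\qquad t^3+O(t^4).\tag{4.1}$$

### Step 1. Derivations of invariant functions

Every derivation $\partial$ of $\mathscr A_n$ is local, by invariant bump functions. It also obeys the chain rule, by Hadamard's lemma. We may therefore work on invariant open sets.

Taylor expansion in the off-diagonal entries of $L$ maps smooth invariant functions onto invariant formal series, by Borel's lemma and averaging. Put $\rho=\sum_{i<j}|L_{ij}|^2$. An element of the kernel can be written as $\rho^kF_k$, with $F_k$ smooth and invariant, for every $k$. Hence $\partial$ preserves the kernel and descends to formal series.

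**Lemma 5.** *Let $n\ge3$. Let $I_j$ be the ideal of invariant series all of whose off-diagonal monomials involve the index $j$. Then $\partial I_j\subset I_j$.*

*Proof.* We complexify. Invariant monomials are products of simple cycles $L_{i_1i_2}L_{i_2i_3}\cdots L_{i_si_1}$, and $I_j$ is generated by the simple cycles through $j$. For such a cycle $\gamma$, let $\partial_0\gamma$ be the part of $\partial\gamma$ whose monomials do not involve $j$. We must show that $\partial_0\gamma=0$.

Let $\gamma=L_{jk}\cdots L_{lj}$ with $k\ne l$. Then $\gamma\bar\gamma=w\,|L_{jk}|^2|L_{jl}|^2$, where the monomial $w$ does not involve $j$. Apply $\partial$, and keep the terms of degree two in the off-diagonal entries of the $j$-th row and column:
$$(\partial_0\gamma)\bar\gamma+(\partial_0\bar\gamma)\gamma=w\,(\partial_0|L_{jk}|^2)\,|L_{jl}|^2+w\,(\partial_0|L_{jl}|^2)\,|L_{jk}|^2 .$$
The four terms contain the four distinct monomials $L_{jl}L_{kj}$, $L_{jk}L_{lj}$, $L_{jl}L_{lj}$ and $L_{jk}L_{kj}$. So each term vanishes. This covers all cycles of length at least three. Since $n\ge3$, it also covers every $|L_{jk}|^2$. ∎

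### Step 2. Reduction to two particles

Work on the open set where $L$ has two eigenvalues in $(-1,1)$ and one eigenvalue in $(j-\frac12,j+\frac12)$ for each $3\le j\le n$.

Let $\chi$ be a function that is polynomial on each of these intervals. Factorization of a polynomial into coprime monic factors is smooth, so $\operatorname{tr}\chi(L)$ is locally a smooth function of $H_1,\dots,H_n$. For a bracket $Q\in\mathscr B$ of type $\varphi$, the chain rule gives
$$\{\cdot,\operatorname{tr}\chi(L)\}_Q=\mathcal V_{(\varphi\chi')(L)}.\tag{4.2}$$

Compatibility of $Q$ with $\{\,,\}_1$, with one argument equal to $\operatorname{tr}\chi(L)$, reads
$$\mathcal L_{\mathcal V_{\chi'(L)}}Q+\mathcal L_{\mathcal V_{(\varphi\chi')(L)}}\{\,,\}_1=0 ,$$
where $\mathcal L$ denotes the Lie derivative. The second term vanishes, because $\mathcal V_{(\varphi\chi')(L)}$ is Hamiltonian for $\{\,,\}_1$ by (4.2). Thus
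$$\text{every field }\mathcal V_{\chi'(L)}\text{ preserves every bracket in }\mathscr B.\tag{4.3}$$

By Lemma 5, the brackets descend modulo $I_3+\dots+I_n$. In this quotient $L$ is block diagonal, with one $2\times2$ block. For $j\ge3$, take $\chi(t)=t$ on the interval around $j$, and $\chi=0$ on the other intervals. Then (4.2) and (4.3) say that
$$\{\cdot,L_{jj}\}_Q=\varphi(L_{jj})\,\partial_{q_j}$$
and that $\partial_{q_j}$ preserves $Q$.

Hence the elements independent of $q_3,\dots,q_n$ form a Poisson subalgebra, in which the $L_{jj}$ with $j\geq3$ are Casimirs. Set $L_{jj}=j$ for $j\ge3$. Finally, take Taylor series in $L_{11}$ and $L_{22}$ at $0$; the chain rule shows that the brackets descend again. For $n=2$, only the Taylor expansions are needed.

Write the remaining block as
$$L=\begin{pmatrix}a+b&z\\ \bar z&a-b\end{pmatrix},$$
and put
$$S=q_1+q_2,\qquad r=q_1-q_2,\qquad X=\cosh r,\qquad Y=b\sinh r,$$
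$$h=b^2+|z|^2,\qquad c=|z|^2\sinh^2r=h(X^2-1)-Y^2 .$$
We have obtained a linear family of Poisson brackets on the ring of formal series in $a,h,Y$, with coefficients smooth in $S\in\mathbb R$ and $X>1$. Statements (4.2) and (4.3) hold there for the $2\times2$ block. Let $\mathscr F$ be the subring of series independent of $S$.

Along $\mathcal V_{L-a}$ we have $\dot r=2b$ and $\dot b=2|z|^2\coth r$, while $S,a,h$ are constant. In the coordinates $S,X,Y,a,h$ this means
$$\mathcal V_1=2\partial_S,\qquad \mathcal V_{L-a}=2W,\qquad W=Y\partial_X+hX\partial_Y .$$
Note that $Wc=0$.

Since $(L-a)^2=h$, we can write $\varphi(L)=\varphi_++\varphi_-\cdot(L-a)$, with $\varphi_\pm\in\mathbb R[a,h]$. For a bracket of type $\varphi$, equation (4.2) becomes
$$\{\cdot,a\}=\varphi_+\partial_S+\varphi_-W,\qquad \{\cdot,h\}=2h\varphi_-\partial_S+2\varphi_+W.\tag{4.4}$$

By (4.3), both $\partial_S$ and $a\partial_S+W$ preserve the bracket. The first fact shows that $\mathscr F$ is a Poisson subalgebra, stable under $Z=\{S,\cdot\}$. Applying the second to $\{S,F\}$ and using (4.4) gives
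$$ZW-WZ=\varphi_-W\quad\text{on }\mathscr F.\tag{4.5}$$

### Step 3. The Hamiltonian vector field of $c$

**Lemma 6.** *The kernel of $W$ in $\mathscr F$ is $\mathbb R[[a,h,c]]$.*

*Proof.* Every element of $\mathscr F$ can be written uniquely as $A+YB$, where $A$ and $B$ are series in $a,h,c$ with coefficients smooth in $X$. With $X$-derivatives taken at fixed $a,h,c$,
$$W(A+YB)=YA_X+(hXB+Y^2B_X).$$
If this vanishes, then $A_X=0$ and $(Y^2B^2)_X=0$.

Suppose that $B\ne0$. The lowest homogeneous part of $Y^2B^2$ is then a nonzero polynomial in $a,h,c$, independent of $X$. It is divisible by $h(X^2-1)-c$ for every $X>1$, which is impossible. ∎

**Lemma 7.** *For every bracket in $\mathscr B$, of type $\varphi$, there are $\alpha,\beta\in\mathbb R[[a,h,c]]$ such that*
$$\{\cdot,c\}=\alpha\,\partial_S+\beta\,W.$$
*Moreover,*
$$h+c\ \text{ divides }\ \alpha+2h\varphi_- .\tag{4.6}$$

*Proof.* The derivation $\{\cdot,c\}$ annihilates $c$, and it annihilates $a$ and $h$ by (4.4). Since $h+c=hX^2-Y^2$, we get $hX\{X,c\}=Y\{Y,c\}$. Hence $\{X,c\}=\beta Y$ and $\{Y,c\}=\beta hX$ for some $\beta\in\mathscr F$. Put $\alpha=Zc$.

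On $\mathscr F$, the field $W$ preserves the bracket and annihilates $c$. It therefore commutes with $\beta W$, which gives $W\beta=0$. Equation (4.5) gives $W\alpha=0$. Lemma 6 now proves the first assertion.

Put $\xi=ZX$. By (4.4), $Zh=2h\varphi_-$. Applying (4.5) to $X$ and then to $Y$ gives
$$ZY=W\xi+\varphi_-Y,\qquad W^2\xi=h\xi .\tag{4.7}$$
Thus $\gamma=XW\xi-Y\xi$ satisfies $W\gamma=0$, and so lies in $\mathbb R[[a,h,c]]$. Also,
$$\alpha+2h\varphi_-=Z(hX^2-Y^2)=2\varphi_-(h+c)+2(hX\xi-YW\xi).$$
Multiply by $X$ and add $2Y\gamma$:
$$X(\alpha+2h\varphi_-)+2Y\gamma=2(h+c)(\varphi_-X+\xi).$$
The part of this identity that is even in $Y$ shows that $\alpha+2h\varphi_-$ vanishes at $c=-h$. This is (4.6). ∎

The data $(\varphi_+,\varphi_-,\alpha,\beta)$ depend linearly on the bracket. We compute them for Fehér's pair. Formula (1.4) gives $\{q_j,c\}^f=(f_L\nabla_Lc)_{jj}$, where
$$\nabla_Lc=\sinh^2r\begin{pmatrix}0&z\\\bar z&0\end{pmatrix}.$$
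So $\{q_j,c\}_1=0$ and $\{q_j,c\}_2=c$ for $j=1,2$. The data are therefore
$$(1,0,0,0)\ \text{ for }\{\,,\}_1,\qquad (a,1,2c,0)\ \text{ for }\{\,,\}_2.\tag{4.8}$$

### Step 4. The Jacobi identity for $S$, $X$, $c$

From now on, subscripts $a,h,c$ denote partial derivatives in $\mathbb R[[a,h,c]]$. The Jacobi identity for $S,X,c$ reads
$$Z(\beta Y)=\beta W\xi+\{X,\alpha\}.$$
By (4.4) and Lemma 7,
$$Z\beta=\varphi_+\beta_a+2h\varphi_-\beta_h+\alpha\beta_c,\qquad \{X,\alpha\}=(\varphi_-\alpha_a+2\varphi_+\alpha_h+\beta\alpha_c)\,Y .$$
Using (4.7) and cancelling $Y$, we obtain
$$\varphi_+(\beta_a-2\alpha_h)+\varphi_-(2h\beta_h+\beta-\alpha_a)+\alpha\beta_c-\beta\alpha_c=0.\tag{4.9}$$

This holds for every bracket in $\mathscr B$. Add to the bracket an arbitrary multiple of $\{\,,\}_1$, and then of $\{\,,\}_2$. By (4.8), this gives the linear equations
$$\beta_a=2\alpha_h,\qquad \alpha_a=(2E-1)\beta,\qquad\text{where } E=h\partial_h+c\partial_c .\tag{4.10}$$
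Equation (4.9) then reduces to
$$2\varphi_-(\beta-c\beta_c)+\alpha\beta_c-\beta\alpha_c=0.\tag{4.11}$$

**Lemma 8.** *For a given $\varphi$, conditions (4.6) and (4.10) have at most one solution $(\alpha,\beta)$.*

*Proof.* The difference of two solutions satisfies (4.10) and $\alpha|_{c=-h}=0$. Grade series by their degree in $(h,c)$. The operator $2E-1$ preserves this grading and is invertible.

Suppose that $\alpha$ has no terms of degree less than $m$. By the second equation in (4.10), neither has $\beta$. By the first equation, the degree-$m$ part of $\alpha$ is then independent of $h$. It is therefore $c^m$ times a series in $a$. It vanishes at $c=-h$, so it is zero. By induction $\alpha=0$, and then $\beta=0$. ∎

For $t^2$ and $t^3$ the solutions are as follows. The last column verifies (4.6), and (4.10) is immediate.

| $\varphi$ | $\varphi_-$ | $\alpha$ | $\beta$ | $\alpha+2h\varphi_-$ |
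|---|---|---|---|---|
| $t^2$ | $2a$ | $4ac$ | $4c$ | $4a(h+c)$ |
| $t^3$ | $3a^2+h$ | $6(a^2+h)c+4c^2$ | $12ac$ | $(6a^2+2h+4c)(h+c)$ |

Give $a$ weight $1$, and give $h$ and $c$ weight $2$. Conditions (4.6) and (4.10) are homogeneous: the weight-$(k+1)$ part of $\alpha$ and the weight-$k$ part of $\beta$ solve them for the $t^k$ term of $\varphi$.

Let $(\varphi_-,\alpha,\beta)$ and $(\tilde\varphi_-,\tilde\alpha,\tilde\beta)$ be the data of the two brackets in (4.1). By Lemma 8, their lowest-weight parts are given by the two rows of the table. Equation (4.11) holds for both brackets and for their sum, so
$$2\varphi_-(\tilde\beta-c\tilde\beta_c)+2\tilde\varphi_-(\beta-c\beta_c)+(\alpha\tilde\beta_c-\tilde\beta\alpha_c)+(\tilde\alpha\beta_c-\beta\tilde\alpha_c)=0 .$$

Take the part of weight $4$, which involves only the entries of the table. The first two terms contribute zero, since $4c$ and $12ac$ are linear in $c$. The third contributes $48a^2c-48a^2c=0$. The fourth contributes
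$$4\big(6(a^2+h)c+4c^2\big)-4c\big(6(a^2+h)+8c\big)=-16c^2\neq0 .$$

This contradiction shows that $1,t,\varphi,\psi$ are linearly dependent. A Lenard chain of length four would have types $1,t,t^2,t^3$, so none exists. Theorem 2 provides a chain of length three. ∎
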